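\documentclass[12pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newcommand{\wel}{\mathrm{Wel}}
\newcommand{\rev}{\mathrm{Rev}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\lw}{\mathrm{LW}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\xhdr}[1]{\medskip\noindent{\bf #1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Truthful Auctions for Value Maximizers\\ with Arbitrary Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For quasi-linear bidders, the VCG auction is truthful and efficient whatever the valuations are. Auto-bidders instead maximize value subject to a return on spend constraint, and no comparable auction has been known for them: in combinatorial auctions with $m$ items, the best truthful guarantee is an $O(\sqrt m)$-approximation. In this paper, we give a randomized dominant-strategy truthful auction for value maximizers that collects at least $1/9$ of the optimal welfare as expected revenue. The guarantee holds for arbitrary private valuations and private targets, in every environment where bidders can be excluded. It requires no prior, no value signals and no large market assumption. The auction runs VCG on randomly transformed values, and replaces the VCG payment with throttling and a pay-as-bid charge. The same construction gives a $1/35$ guarantee when bidders also have private hard budgets.
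\end{abstract}

\section{Introduction}

An advertiser who uses auto-bidding asks for as much value as possible subject to a return on spend (ROS) constraint. Such \emph{value maximizers} break the most general tool of auction theory. The Vickrey--Clarke--Groves (VCG) auction is not truthful for them, because a bidder will spend the surplus that she earns in one place on overbidding in another. Even with additive values, half of the welfare can be lost in equilibrium \citep{abm19}.

\citet{bdmmz21} repair VCG in position auctions by using outside information. Given signals that approximate every value within a factor $\gamma$, their reserves and boosts guarantee a $(1+\gamma)/2$ fraction of the optimal welfare, and a $\gamma$ fraction of it as revenue. Three difficulties remain. The revenue guarantee vanishes without good signals. Bidders still have to strategize. Finally, the analysis is specific to position auctions, whereas VCG applies to any allocation problem. Behind all three is one question: \emph{do value maximizers admit a counterpart of VCG, that is, a single truthful auction that performs well for all valuations and knows nothing about them in advance?}

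We show that they do, up to a constant factor. Moreover, the auction collects a constant fraction of the entire surplus. With utility maximizers this is impossible even for one bidder and one item.

The auction has two ingredients. The first is a way of charging externalities to a bidder who does not mind paying. We choose the outcome that maximizes a sum of transformed values, or \emph{scores}. Each bidder is then throttled by an amount that depends on her externality, and pays her bid for what she keeps. This is truthful whenever each score is a convex function of the logarithm of the value. However, throttling can destroy almost everything when competition is close. The second ingredient is a random score under which a bidder keeps a constant fraction of her score in expectation, \emph{whatever competition she faces}. Since this is a statement about one bidder, it needs no structure on the valuations or the feasible outcomes.

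\subsection{Our results}

Table~\ref{tab:results} lists our guarantees. The main one is Theorem~\ref{thm:main}. All of them follow from the framework of Section~\ref{sec:lemma}. Some constant loss is unavoidable (Appendix~\ref{app:lower}), but we do not know the best constant.

\begin{table}[h]
\centering\small
\caption{Guarantees of throttled VCG for arbitrary valuations, as fractions of the optimal welfare (with budgets, of the optimal liquid welfare). Every auction listed is truthful.}
\label{tab:results}
\begin{tabular}{llccl}
\toprule
Scores & Bidders & Welfare & Revenue & Statement\\
\midrule
Random & value maximizers & $1/9$ & $1/9$ & Theorem~\ref{thm:main}\\
Random & value or utility maximizers & $1/9$ & -- & Corollary~\ref{cor:mixed}\\
Random & value maximizers, private budgets & $1/35$ & $1/35$ & Theorem~\ref{thm:budget}\\
Fixed & value maximizers, any known prior & $1/9$ & $1/9$ & Corollary~\ref{cor:prior}\\
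Fixed & $n$ value maximizers & $\Omega(1/\log n)$ & $\Omega(1/\log n)$ & Theorem~\ref{thm:power}\\
\bottomrule
\end{tabular}
\end{table}

Our auctions use lotteries, and bidders evaluate these by their expected value. Like VCG, the auctions solve $n+1$ optimization problems exactly, so they do not run in polynomial time in general. For general combinatorial auctions, a constant approximation requires exponential communication even without incentives \citep{nisan02}.

\subsection{Related Work}

Much of the auto-bidding literature studies the equilibria of auctions that are not truthful for value maximizers. It covers VCG \citep{abm19}, boosts and reserves \citep{dmmz21,bdmmz21}, and randomized and first-price auctions \citep{mehta22,lmp23}. In those settings the welfare constants are better than ours, but they concern strategic bidding and restricted valuations.

Closest to our work are two papers on truthful auctions with private multi-dimensional values. \citet{fb17} show that deterministic truthful combinatorial auctions for value maximizers cannot guarantee more than $1/n$ of the optimum. They also give a randomized $O(\sqrt m)$-approximation, which is to our knowledge the best previous bound for general valuations. Unlike our auction, it is efficient to compute and remains truthful when all of its coins are revealed. \citet{lxz23} allow private budgets and targets. They obtain constant ratios for a single item, for unit-demand bidders, and for additive bidders in large markets, and leave richer valuations open. Other truthful mechanisms assume public valuations \citep{xing23,lsw26}, or a single buyer with a known prior \citep{bdmmz24}.

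Several of our tools have earlier sources. Discarding part of an allocation in place of a VCG payment is the idea of the partial allocation mechanism of \citet{cgg13}, whose allocation rule is ours with scores $w_i\ln u$. With linear scores, our auction gives each bidder a value equal to her VCG utility. This connects it to money burning \citep{hr08,fttz16}, where a logarithmic loss is unavoidable, and Theorem~\ref{thm:power} is in the spirit of that work. A pay-as-bid charge acts on a value maximizer like the no-overbidding verification of \citet{fkv17}. Randomly shifted geometric grids appear in the consensus auctions of \citet{gh03}. We take from \citet{bcmx10} the payment lottery that deters a bidder from overstating her budget. What is new here is the truthfulness of the whole class of scores, and the random score that removes the logarithmic loss.

\section{Preliminaries}\label{sec:prelim}

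\xhdr{Environments.}
There are $n$ bidders and a finite set $O$ of outcomes. Bidder $i$ has an arbitrary private valuation $v_i:O\to\mathbb R_{\ge0}$, which we extend linearly to the set $\Delta(O)$ of lotteries. We assume only that the auctioneer can \emph{drop} bidders from an outcome: a dropped bidder gets value $0$, and the others are unaffected. Examples include simultaneous position auctions, combinatorial auctions with substitutes and complements, and excludable public projects. A \emph{range} $X$ is either $O$ or $\Delta(O)$. The optimal welfare is
\[
\opt=\max_{x\in O}\sum_{i=1}^n v_i(x).
\]

\xhdr{Auctions.}
An auction first makes a random \emph{public draw}, which it may announce. It then collects reports $b_1,\dots,b_n$ and runs a \emph{final lottery} over outcomes, dropped bidders and payments. We write $\wel_i$ and $\rev_i$ for bidder $i$'s expected value and payment over the final lottery, with the draw and the reports held fixed. Their sums over bidders are $\wel$ and $\rev$. For divisible inventory with values linear in quantity, keeping a bidder with probability $\phi$ is the same as serving a $\phi$ fraction of her allocation.

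\xhdr{Bidders.}
A value maximizer maximizes $\wel_i$ subject to the ROS constraint $\rev_i\le\wel_i$. A bidder with a private target $\tau_i$, who requires $\tau_i\rev_i\le\wel_i$, is covered by replacing $v_i$ with $v_i/\tau_i$. Thus $\opt$ is also the revenue of an auctioneer who knows everything. A utility maximizer maximizes $\wel_i-\rev_i$.

In Section~\ref{sec:budget}, a value maximizer also has a private \emph{hard budget} $B_i\in(0,\infty)$, which her payment must respect with probability one. The benchmark is then the optimal liquid welfare \citep{dpl14}, which is again the full-information revenue:
\[
\lw=\max_{x\in\Delta(O)}\sum_{i=1}^n\min\{v_i(x),B_i\}.
\]

\xhdr{Solution Concept.}
An auction is \emph{truthful} if the following holds for every public draw, every bidder and all reports of the others. The true report satisfies the bidder's constraints, and no report that satisfies them gives her a higher objective. In particular, the ROS constraint applies to each public draw separately. Section~\ref{sec:fixed} gives auctions with no public draw, for which this distinction disappears.

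\section{Main Technical Lemmas}\label{sec:lemma}

We first describe a family of truthful auctions, and then choose a random member of it.

\xhdr{Throttled VCG.}
A \emph{score} is an increasing bijection $f:[0,\infty)\to[0,\infty)$ such that $y\mapsto f(e^y)$ is convex. It is \emph{log-linear above $B$} if $f(e^y)$ is affine for $y\ge\ln B$. Fix a range $X$, caps $B_i\in(0,\infty]$, and scores $f_i$ that are log-linear above $B_i$. Without budgets, $B_i=\infty$ and the last condition is empty. Given the reports, the externality of choosing $x$ on the bidders other than $i$ is
\[
C_i(x)=\max_{z\in X}\sum_{k\ne i}f_k(b_k(z))-\sum_{k\ne i}f_k(b_k(x)).
\]
The auction proceeds as follows.
\begin{enumerate}
\item Choose $x^*\in X$ maximizing $\sum_i f_i(b_i(x))$, breaking ties lexicographically.
\item For each $i$, compute $U_i=f_i(b_i(x^*))-C_i(x^*)$ and $T_i=f_i^{-1}(U_i)$.
\item Implement $x^*$, keeping bidder $i$ with probability $T_i/b_i(x^*)$ (zero if $b_i(x^*)=0$). Charge her $\min\{T_i,B_i\}$ in expectation.
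\end{enumerate}
The function $C_i$ does not depend on bidder $i$'s report or score, and its minimum is $0$. By the choice of $x^*$,
\begin{equation}\label{eq:U}
U_i=\max_{x\in X}\big\{f_i(b_i(x))-C_i(x)\big\}.
\end{equation}
Hence $0\le U_i\le f_i(b_i(x^*))$, and the probability in step 3 lies in $[0,1]$.

\begin{lemma}\label{lem:truth}
Fix the scores, the caps and the reports of the other bidders. By reporting $v_i$, bidder $i$ obtains $\wel_i=T_i$ and $\rev_i=\min\{T_i,B_i\}$. No report that satisfies her ROS constraint gives her a higher value.
\end{lemma}

The choice of scores matters. With $f_i(u)=u$ and two equal bidders for one item, both are dropped with certainty. We need scores for which $f^{-1}(U)$ is large even when the winning margin $U$ is small.

\xhdr{Random Scores.}
For integers $g\ge2$, let
\[
\delta_g=\frac{g}{e^g-1},\qquad \eta_g=\frac43\cdot2^{-g},\qquad \nu_g=\frac1{12}\Big(\frac23\Big)^{g-2}.
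\]
Note that $\sum_{g\ge2}g\nu_g=1$. Draw a \emph{period} $g$ with probability $g\nu_g$ and an independent uniform $\theta\in[0,1)$. These define the grid $\Gamma=\{e^{g(j+\theta)}:j\in\mathbb Z\}$. To each $s>0$ we attach a \emph{line} (in the variable $\ln u$) and a \emph{kink}:
\[
\ell_s(u)=s\Big(1-\eta_g+\ln\frac us\Big),\qquad k(s)=s\,e^{\eta_g+\delta_g-1}.
\]
For $B\in(0,\infty]$, the \emph{random score with cap $B$} is given by $f^B(0)=0$ and
\[
f^B(u)=\max\big\{\ell_s(u): s\in\Gamma,\ k(s)\le B/2\big\}\qquad(u>0).
\]
It is a score, and it is log-linear above $B/2$ (Lemma~\ref{lem:shape}). The next lemma says that it tracks the value on average, and that throttling preserves a constant fraction of it.

\begin{lemma}\label{lem:main}
Let $B\in(0,\infty]$. Put $c=1$ if $B=\infty$ and $c=2.01$ otherwise.
\begin{itemize}
\item[(i)] For every real $u$ with $0\le u\le B/2$, we have $\E[f^B(u)]\ge 0.174\,e\,u$.
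\item[(ii)] Let $u,C:X\to\mathbb R_{\ge0}$ be fixed continuous functions with $\min C=0$. Let $x^*$ be a maximizer of $f^B(u(x))-C(x)$, chosen measurably. Let $U$ be the maximum and $T=(f^B)^{-1}(U)$. Then
\[
\E\big[\min\{T,B\}\big]\ \ge\ \frac{2}{3ec}\ \E\big[f^B\big(\min\{u(x^*),B\}\big)\big].
\]
\end{itemize}
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:lemma}. We outline the argument for (ii) when $B=\infty$.

\xhdr{Proof Sketch.}
Let $A_g$ be the set of slopes $s$ whose line, at period $g$, is high enough to cover the externality of some outcome. We compare both sides of the inequality with the length $|A_g|$.

Let $G_g(s)$ be the margin of the line of slope $s$. By the envelope theorem, a bidder who wins with this line has score $s(1+G_g'(s))$. When we average over the shift of the grid, the derivative integrates to zero. So her expected score at period $g$ is at most $|A_g|/g$.

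At period $g+1$, each line is higher by $(\eta_g-\eta_{g+1})s$. This margin is exponentially small in $g$. But the next lower slope in the grid is exponentially small too, so the margin still forces $T\ge s/e$ for every grid point $s\in A_g$. The expectation of $T$ at period $g+1$ is therefore at least $|A_g|/(e(g+1))$. Thus each period pays for the one before it, and $\nu_{g+1}/\nu_g=2/3$ gives the constant.

\section{Applications in Auctions}\label{sec:app}

\subsection{Value Maximizers}

In the public draw, give every bidder an independent copy $f_i$ of the random score $f^\infty$. Run throttled VCG on the range $O$. Charge a kept bidder $b_i(x^*)$ and a dropped bidder nothing, so that the expected charge is $T_i$.

\begin{theorem}\label{thm:main}
This auction is truthful for value maximizers. For every environment and all valuations,
\[
\E[\rev]=\E[\wel]\ \ge\ \frac19\cdot\opt .
\]
A truthful bidder's ROS constraint holds in every realization of the final lottery.
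\end{theorem}

\begin{proof}
Lemma~\ref{lem:truth} gives truthfulness and $\rev=\wel=\sum_iT_i$. The last claim is immediate from the payment rule. Conditioning on the other bidders' scores fixes $C_i$. By \eqref{eq:U}, Lemma~\ref{lem:main}(ii) then applies to bidder $i$ with $u=v_i$ and $C=C_i$. Let $x^\circ$ attain $\opt$. Using next the optimality of $x^*$ and then Lemma~\ref{lem:main}(i), we get
\[
\E\sum_iT_i\ \ge\ \frac2{3e}\,\E\sum_if_i(v_i(x^*))\ \ge\ \frac2{3e}\,\E\sum_if_i(v_i(x^\circ))\ \ge\ 0.116\cdot\opt.\qedhere
\]
\end{proof}

The revenue does not rest on bidders being indifferent to their payments. Multiply bidder $i$'s probability of being kept by $\rho(T_i)$, where $\rho$ is strictly increasing with values in $(1-\epsilon,1)$. This costs a factor of at most $1-\epsilon$. Afterwards, every feasible misreport that lowers her payment strictly lowers her value (Appendix~\ref{app:app}).

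Utility maximizers can take part in the same auction, provided the auctioneer knows which bidders they are. Give each of them the score $f_i(u)=u$, always keep her, and charge her $C_i(x^*)$.

\begin{corollary}\label{cor:mixed}
The resulting auction is truthful for both kinds of bidders, and $\E[\wel]\ge\opt/9$.
\end{corollary}

\subsection{Private Budgets}\label{sec:budget}

Now each bidder reports a valuation and a budget. The public draw gives each bidder an independent pair $(g,\theta)$. Her cap $B_i$ is her reported budget, and her score is the corresponding $f^{B_i}$. Run throttled VCG on the range $\Delta(O)$. Charge bidder $i$ the amount $B_i$ with probability $\min\{T_i,B_i\}/B_i$, and nothing otherwise.

\begin{theorem}\label{thm:budget}
This auction is truthful for value maximizers with private valuations, targets and hard budgets. For every environment and all valuations and budgets,
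\[
\E[\rev]=\E\sum_i\min\{\wel_i,B_i\}\ \ge\ \frac1{35}\cdot\lw .
\]
\end{theorem}

The proof is in Appendix~\ref{app:app}. Here the ROS constraint holds in expectation over the final lottery, rather than in every realization. The payment lottery serves only to deter overstated budgets. If budgets are public, one can charge $\min\{T_i,B_i\}$ deterministically.

\subsection{Auctions Without a Public Draw}\label{sec:fixed}

An auction with fixed scores is truthful even if the ROS constraint is averaged over all of the auction's randomness. For divisible inventory, such an auction is deterministic. Averaging Theorem~\ref{thm:main} over a prior and fixing a draw that is at least as good as the average gives the following.

\begin{corollary}\label{cor:prior}
For every joint distribution of valuations with $\E[\opt]<\infty$, however correlated, there are fixed scores for which throttled VCG is truthful and has expected revenue at least $\E[\opt]/9$.
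\end{corollary}

With neither a prior nor a public draw, we lose a logarithmic factor. The optimization problems then become concave. The proof is in Appendix~\ref{app:app}.

\begin{theorem}\label{thm:power}
Let $n\ge2$ and $\alpha=\ln n/(1+\ln n)$. Throttled VCG on $\Delta(O)$ with scores $f_i(u)=u^\alpha$ is truthful for value maximizers without budgets, and
\[
\rev=\wel\ \ge\ \frac{\opt}{e^2(1+\ln n)} .
\]
\end{theorem}

\section{Conclusion}

Value maximizers can be served by one truthful auction in every environment where bidders can be excluded. That auction collects a constant fraction of the surplus without any information about values. Without budgets, the best constant lies between $1/9$ and $11/12$. We do not know whether a worst-case constant is possible without a public draw. It is also open whether a similar result holds when the auctioneer cannot tell value maximizers from utility maximizers.

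\appendix

\section{Missing Proofs of Section~\ref{sec:lemma}}\label{app:lemma}

\begin{proof}[Proof of Lemma~\ref{lem:truth}]
We omit the index $i$. The first claim follows from step 3. Let $U,T$ correspond to the true report $v$, and let $x',U',T'$ correspond to a report $b$ that satisfies the ROS constraint. If $T'=0$, the bidder gets nothing, so assume $T'>0$.

Put $\beta=b(x')\ge T'$ and $r=v(x')/\beta$. The bidder's value is $rT'$, so the ROS constraint reads $rT'\ge\min\{T',B\}$. We claim that
\begin{equation}\label{eq:incr}
f(rT')-f(T')\ \le\ f(r\beta)-f(\beta).
\end{equation}
If $r\ge1$, this holds because $f(e^y)$ is convex and $T'\le\beta$. If $r<1$, the ROS constraint forces $rT'\ge B$. All four arguments in \eqref{eq:incr} are then at least $B$, and both sides are equal because $f$ is log-linear there.

Now add $f(T')=U'=f(\beta)-C(x')$ to \eqref{eq:incr}. Since $r\beta=v(x')$, we obtain from \eqref{eq:U} that
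\[
f(rT')\ \le\ f(v(x'))-C(x')\ \le\ U=f(T).
\]
Hence $rT'\le T$.
\end{proof}

\begin{lemma}\label{lem:shape}
Fix $(g,\theta)$. For $u>0$, we have $f^B(u)=\ell_s(u)$, where $s$ is the largest grid point with $k(s)\le\min\{u,B/2\}$. We call this $s$ \emph{active} at $u$. Consequently:
\begin{itemize}
\item[(a)] $f^B$ is a score, it is log-linear above $B/2$, and it equals $f^\infty$ on $[0,B/2]$;
\item[(b)] $f^B(k(s))=\delta_gs$ for every $s\in\Gamma$ with $k(s)\le B/2$;
\item[(c)] if $B'\le B$, then $f^B-f^{B'}$ is nondecreasing.
\end{itemize}
\end{lemma}

\begin{proof}
Let $a=1-\eta_g+\ln(u/s)$. Then $\ell_s(u)=sa$ and $\ell_{se^{-g}}(u)=se^{-g}(a+g)$. So $\ell_s(u)\ge\ell_{se^{-g}}(u)$ if and only if $a\ge\delta_g$, that is, $u\ge k(s)$. As $s$ moves up the grid, $\ell_s(u)$ therefore does not decrease while $k(s)\le u$, and decreases afterwards. This proves the formula, and (b) follows.

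As a function of $\ln u$, $f^B$ is an attained maximum of increasing affine functions. It is thus convex, continuous, strictly increasing and unbounded. For the active $s$ we have $0<\delta_gs\le\ell_s(u)\le u$, so $f^B(u)\to0$ as $u\to0$. The active point is constant for $u\ge B/2$, and does not depend on $B$ for $u\le B/2$. This gives (a). Finally, the right derivative of $f^B$ with respect to $\ln u$ is the active point, which is nondecreasing in $B$. This gives (c).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Given the period $g$, every measurable $\varphi\ge0$ satisfies
\begin{equation}\label{eq:shift}
\E\Big[\sum_{s\in\Gamma}\varphi(s)\ \Big|\ g\Big]=\frac1g\int_0^\infty\varphi(s)\,\frac{ds}s .
\end{equation}
The sequences $\delta_g$ and $\eta_g$ are decreasing. We also have
\begin{equation}\label{eq:gap}
\eta_g-\eta_{g+1}=\eta_{g+1}\ \ge\ \delta_{g+1}\qquad(g\ge2),
\end{equation}
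because $\delta_3<0.158<\eta_3$ and $\delta_{p+1}/\delta_p\le 4/(3e)<1/2$ for $p\ge3$.

\xhdr{Part (i).}
Let $0<u\le B/2$. The active point is the unique grid point $s$ with $\sigma:=k(s)/u\in(e^{-g},1]$. It satisfies $s=u\sigma e^{1-\eta_g-\delta_g}$ and $\ell_s(u)=s(\delta_g-\ln\sigma)$. By \eqref{eq:shift},
\[
\E[f^B(u)\mid g]=\frac{u\,e^{1-\eta_g-\delta_g}}g\int_{e^{-g}}^1(\delta_g-\ln\sigma)\,d\sigma=\frac{e\,u}g\,a_g,
\qquad a_g:=e^{-\eta_g-\delta_g}(1-e^{-g}).
\]
The sequence $a_g$ is increasing, with $a_2>0.45$, $a_3>0.68$, $a_4>0.83$ and $a_5>0.92$. Therefore
\[
\frac{\E[f^B(u)]}{e\,u}=\sum_{g\ge2}\nu_ga_g\ \ge\ \frac{0.45}{12}+\frac{0.68}{18}+\frac{0.83}{27}+\frac{2\cdot0.92}{27}\ >\ 0.174 .
\]

\xhdr{Part (ii).}
We may assume $\bar u:=\max_xu(x)>0$. For $s>0$, define
\[
h(s)=\max_{x:\,u(x)>0}\big\{s\ln u(x)-C(x)\big\},\qquad G_g(s)=s(1-\eta_g-\ln s)+h(s).
\]
The maximum is attained because $X$ is compact. At period $g$, we have $G_g(s)=\max_x\{\ell_s(u(x))-C(x)\}$. The grid points used by $f^B$ are those with $s\le S_g:=\frac B2e^{1-\eta_g-\delta_g}$, so
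\begin{equation}\label{eq:UG}
U\ge G_g(s)\qquad\text{for all }s\in\Gamma\text{ with }s\le S_g .
\end{equation}
Let $A_g=\{s>0:\ s\le S_g,\ G_g(s)\ge0\}$, and let $|A_g|$ be its Lebesgue measure. Since $G_g(s)\le s(1+\ln(\bar u/s))$, the set $A_g$ is bounded, and $G_g^+:=\max\{G_g,0\}$ tends to $0$ as $s\to0$.

The function $h$ is convex. It is thus locally Lipschitz, and differentiable outside a countable set, which the grid avoids almost surely. If $h$ is differentiable at $s$ and $x$ attains $h(s)$, then $h'(s)=\ln u(x)$. At such a point,
\begin{equation}\label{eq:env}
s\big(1+G_g'(s)\big)=\ell_s(u(x))=G_g(s)+C(x).
\end{equation}
In particular, $1+G_g'\ge0$ at every point of $A_g$ where the derivative exists.

\smallskip\noindent\emph{Step 1: the score at period $g$.} We show that
\begin{equation}\label{eq:step1}
\E\big[f^B(\min\{u(x^*),B\})\ \big|\ g\big]\ \le\ \frac{c\,|A_g|}{g}.
\end{equation}
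On $A_g$, define
\[
w(s)=\min\Big\{1+G_g'(s),\ 1-\eta_g+\ln\frac Bs\Big\}.
\]
If $B=\infty$, the second entry is infinite. Otherwise it equals $\ln2+\delta_g+\ln(S_g/s)$. In both cases $w\ge0$.

Suppose that $u(x^*)>0$, and let $s$ be active at $u(x^*)$. By \eqref{eq:UG},
\[
G_g(s)\ \ge\ \ell_s(u(x^*))-C(x^*)=U\ \ge\ G_g(s).
\]
So $x^*$ attains $h(s)$, and $s\in A_g$ because $U\ge0$. By Lemma~\ref{lem:shape}, the same $s$ is active at $\min\{u(x^*),B\}$. Then \eqref{eq:env} gives $f^B(\min\{u(x^*),B\})=s\,w(s)$ almost surely. If instead $u(x^*)=0$, the score is $0$. In either case the score is at most $\sum_{s\in\Gamma\cap A_g}s\,w(s)$. By \eqref{eq:shift}, it remains to prove that $\int_{A_g}w\le c\,|A_g|$.

The function $G_g^+$ is locally Lipschitz. Its derivative is $G_g'\cdot\mathbf 1[G_g\ge0]$ almost everywhere, since $G_g'=0$ almost everywhere on $\{G_g=0\}$. Take any $s_0\in(0,S_g]$ with $G_g(s_0)\le0$. Integrating over $[\epsilon,s_0]$ and letting $\epsilon\to0$, we obtain by monotone convergence
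\begin{equation}\label{eq:cancel}
\int_{A_g\cap(0,s_0]}w\ \le\ \int_{A_g\cap(0,s_0]}(1+G_g')=|A_g\cap(0,s_0]| .
\end{equation}
If $B=\infty$, a sufficiently large $s_0$ finishes the step. If $B<\infty$, let $s_0$ be the largest $s\le S_g$ with $G_g(s)\le0$, or $0$ if there is none. Then $(s_0,S_g]\subseteq A_g$, and
\[
\int_{s_0}^{S_g}w\ \le\ \int_{s_0}^{S_g}\Big(\ln2+\delta_g+\ln\frac{S_g}s\Big)ds\ \le\ (\ln2+\delta_2+1)(S_g-s_0)\ \le\ 2.01\,(S_g-s_0).
\]
Adding this to \eqref{eq:cancel} proves \eqref{eq:step1}.

\smallskip\noindent\emph{Step 2: the payment at period $g+1$.} We show that
\begin{equation}\label{eq:step2}
\E\big[\min\{T,B\}\ \big|\ \text{the period is }g+1\big]\ \ge\ \frac{|A_g|}{e\,(g+1)} .
\end{equation}
Let $p=g+1$. In this step $\Gamma$, $k$ and $f^B$ all refer to period $p$. Suppose $\Gamma\cap A_g$ is nonempty, and let $s$ be its largest point. We have $s\le S_g\le S_p$. By \eqref{eq:UG}, \eqref{eq:gap} and Lemma~\ref{lem:shape}(b),
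\[
U\ \ge\ G_p(s)=G_g(s)+(\eta_g-\eta_p)s\ \ge\ \delta_ps=f^B(k(s)).
\]
Thus $T\ge k(s)$. Since $k(s)\le B/2$, we get $\min\{T,B\}\ge k(s)\ge se^{\delta_p-1}$. The grid is geometric, so its points in $A_g$ sum to at most $s/(1-e^{-p})$. Moreover,
\[
e^{\delta_p}(1-e^{-p})\ \ge\ (1+\delta_p)(1-e^{-p})=1+(p-1)e^{-p}\ \ge\ 1 .
\]
It follows that $\min\{T,B\}\ge\frac1e\sum_{s'\in\Gamma\cap A_g}s'$. This also holds when the sum is empty. Now \eqref{eq:shift} gives \eqref{eq:step2}.

\smallskip\noindent\emph{Step 3: summing over periods.} Period $g$ has probability $g\nu_g$, and $\nu_{g+1}=\frac23\nu_g$. By \eqref{eq:step2} and then \eqref{eq:step1},
\[
\E[\min\{T,B\}]\ \ge\ \frac1e\sum_{g\ge2}\nu_{g+1}|A_g|=\frac2{3e}\sum_{g\ge2}\nu_g|A_g|\ \ge\ \frac2{3ec}\,\E\big[f^B(\min\{u(x^*),B\})\big].\qedhere
\]
\end{proof}

\section{Missing Proofs of Section~\ref{sec:app}}\label{app:app}

\begin{proof}[Proof of the remark after Theorem~\ref{thm:main}]
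We use the notation from the proof of Lemma~\ref{lem:truth}, with $B=\infty$. A report with $T'>0$ now yields value $\rho(T')rT'$ and payment $\rho(T')T'$. Feasibility still means $r\ge1$, so $T'\le rT'\le T$, and the value is at most $\rho(T)T$. A lower payment requires $T'<T$. In that case $\rho(T')<\rho(T)$, so the value is strictly lower. A report with $T'=0$ yields no value, and lowers the payment only if $T>0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mixed}]
A utility maximizer's objective is $v_i(x^*)-C_i(x^*)$, which by \eqref{eq:U} is maximal and nonnegative under her true report. Her value equals $f_i(v_i(x^*))$. Lemmas~\ref{lem:truth} and~\ref{lem:main} apply to each value maximizer as before. Hence $\E[\wel]\ge\frac2{3e}\E\sum_if_i(v_i(x^*))$. Since $0.174\,e<1$, we have $\E[f_i(u)]\ge0.174\,e\,u$ for both kinds of bidders. The rest is as in Theorem~\ref{thm:main}.
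\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:budget}]
\emph{Truthfulness.} Fix the draw and the other reports, and omit the index $i$. Let $T(B')$ be the value of $T$ when the bidder reports her true valuation $v$ and budget $B'$. The true report $(v,B)$ satisfies both constraints and has value $T(B)$.

Consider a feasible report $(b,B')$ with positive value. It is charged $B'$ with positive probability, so $B'\le B$. By Lemma~\ref{lem:truth} with cap $B'$, its value is at most $t:=T(B')$. It remains to show that $t\le T(B)$. Let $x$ be the lottery chosen under the report $(v,B')$. Then $t\le v(x)$ and $f^{B'}(v(x))-f^{B'}(t)=C(x)$. Lemma~\ref{lem:shape}(c) gives $f^{B}(v(x))-f^{B}(t)\ge C(x)$. By \eqref{eq:U},
\[
f^B(t)\ \le\ f^B(v(x))-C(x)\ \le\ f^B(T(B)),
\]
and so $t\le T(B)$.

\emph{Revenue.} By Lemma~\ref{lem:truth}, $\rev_i=\min\{T_i,B_i\}=\min\{\wel_i,B_i\}$. Let $x^\circ$ attain $\lw$. Write $f_i$ for bidder $i$'s score, and put
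\[
d_i=\min\{v_i(x^\circ),B_i\},\qquad u_i=v_i(x^*),\qquad y=\tfrac12(x^*+x^\circ)\in\Delta(O).
\]
Then $v_i(y)\ge\max\{u_i,d_i\}/2$. We claim that
\begin{equation}\label{eq:mix}
f_i(d_i/2)+f_i(u_i)-f_i(v_i(y))\ \le\ f_i(\min\{u_i,B_i\}).
\end{equation}
If $u_i\le B_i$, this follows from $v_i(y)\ge d_i/2$. If $u_i>B_i$, then log-linearity above $B_i/2$ gives
\[
f_i(u_i)-f_i(v_i(y))\ \le\ f_i(u_i)-f_i(u_i/2)=f_i(B_i)-f_i(B_i/2),
\]
and \eqref{eq:mix} follows because $d_i\le B_i$.

The optimality of $x^*$ gives $\sum_i\big(f_i(u_i)-f_i(v_i(y))\big)\ge0$. Summing \eqref{eq:mix} therefore yields $\sum_if_i(d_i/2)\le\sum_if_i(\min\{u_i,B_i\})$. Apply Lemma~\ref{lem:main}(ii) to each bidder, conditioned on the others' scores, and then Lemma~\ref{lem:main}(i) at $d_i/2\le B_i/2$:
\[
\E[\rev]\ \ge\ \frac{2}{3e\cdot2.01}\sum_i\E[f_i(d_i/2)]\ \ge\ \frac{0.116}{4.02}\cdot\lw\ \ge\ \frac{\lw}{35}.\qedhere
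\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
The function $u^\alpha$ is a score, so Lemma~\ref{lem:truth} gives truthfulness and $\rev=\wel=\sum_iT_i$. Put $u_i=v_i(x^*)$. Fix $i$, and choose $z$ with $C_i(z)=0$. Move from $x^*$ to $(1-t)x^*+tz$. By concavity, the other bidders' total score rises by at least $tC_i(x^*)$. Bidder $i$'s score falls by at most $(1-(1-t)^\alpha)u_i^\alpha$. Since $x^*$ is optimal, letting $t\to0$ gives $C_i(x^*)\le\alpha u_i^\alpha$. Hence $T_i\ge(1-\alpha)^{1/\alpha}u_i$.

Let $x^\circ$ attain $\opt$. The power mean inequality, the optimality of $x^*$ and $\alpha<1$ give
\[
\sum_iu_i\ \ge\ n^{1-1/\alpha}\Big(\sum_iu_i^\alpha\Big)^{1/\alpha}\ \ge\ n^{1-1/\alpha}\Big(\sum_iv_i(x^\circ)^\alpha\Big)^{1/\alpha}\ \ge\ n^{1-1/\alpha}\,\opt .
\]
With $L=\ln n$, we have $n^{1-1/\alpha}=1/e$ and $(1-\alpha)^{1/\alpha}=(1+L)^{-1-1/L}\ge1/(e(1+L))$.
\end{proof}

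\section{An Instance with Unavoidable Loss}\label{app:lower}

For completeness, we show that no truthful auction guarantees more than $11/12$ of the optimal welfare. \citet{fkv17} prove a similar bound for mechanisms with verification.

Take two items and two unit-demand bidders, each with values $(2,1)$, and suppose that a truthful auction guarantees a fraction $\rho$ of $\opt$. If one bidder instead has values $(2,0)$, then $\opt=3$, while the welfare is at most $2$ unless she receives the first item. She must therefore receive it with probability at least $3\rho-2$.

In the original instance, either bidder can report $(2,0)$. This report satisfies her ROS constraint, because it overstates none of her values. By truthfulness, each bidder's expected value in the original instance is at least $2(3\rho-2)$. The two values sum to at most $3$, so $\rho\le11/12$.

\end{document}
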